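\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Autsh}{\underline{\mathrm{Aut}}}
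\newcommand{\Homsh}{\underline{\mathrm{Hom}}}
\newcommand{\Isosh}{\underline{\mathrm{Iso}}}

\begin{document}

\title{Formal torsors as a quotient stack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D23, Secondary: 13F25, 14H30}
\keywords{formal torsors, Artin--Schreier theory, Katz--Gabber extension, quotient stacks}

\begin{abstract}
Let $G$ be a finite \'etale group scheme in characteristic $p$ which is
geometrically an extension of a tame cyclic group by a $p$-group. Tonini and
Yasuda proved that the $G$-torsors over the formal punctured disk form a direct
limit of separated Deligne--Mumford stacks. We give a short proof of their
theorem, in which the terms of the limit are quotients of smooth affine schemes
by $G$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the moduli of torsors over the formal punctured disk. Fix a
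field $k$ of characteristic $p>0$ and a finite \'etale group scheme $G$ over
$k$. Let $\Delta_G$ be the fibered category which assigns to a $k$-algebra $B$
the groupoid of $G$-torsors over $B((t))$. If $p$ does not divide the order of
$G$, there are only finitely many $G$-torsors over $\ov k((t))$. If it does,
Artin--Schreier equations produce families of unbounded dimension, and one looks
for a direct limit of algebraic stacks.

Over an algebraically closed field, Harbater \cite{Har} parametrized pointed
torsors under a $p$-group by a direct limit of affine spaces. Katz and Gabber
\cite{Katz} showed that covers of the punctured disk extend canonically to
``special'' covers of $\Gm$. Parameter spaces for semidirect products of a
$p$-group and a tame cyclic group were studied in \cite{Pries,OP,Zhang}. The
stack $\Delta_G$ itself, over an arbitrary field, was described by Tonini and
Yasuda \cite{TY}. Their result is used in the wild McKay correspondence
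\cite{TY2,Yas}, and is extended to certain group schemes over $k((t))$ in
\cite[Appendix A]{DY}. Our aim is to give a simpler proof of it.

\begin{thma}[{\cite[Theorem A]{TY}}]\label{A}
Suppose that $G_{\ov k}$ is a semidirect product $H\rtimes C$, where $H$ is a
$p$-group and $C$ is cyclic of order prime to $p$.
\begin{enumerate}
\item We have $\Delta_G\simeq\varinjlim_n\cX_n$ for a direct system of separated
Deligne--Mumford stacks whose transition maps are finite and universally
injective, and which admits a direct system of finite \'etale atlases
$X_n\to\cX_n$ with $X_n$ affine.
\item If $G$ is a nontrivial constant $p$-group, one can take $\cX_n$ smooth and
integral, $X_n=\A^{v_n}$ with $v_n$ strictly increasing, and $X_n\to\cX_n$ of
degree $\sharp G$. The transition map $\A^{v_n}\to\A^{v_{n+1}}$ is the standard
inclusion followed by the Frobenius.
\item If moreover $G$ is abelian, then
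$\Delta_G\simeq(\varinjlim_n\A^{v_n})\times\cB G$, and $\varinjlim_n\A^{v_n}$
maps isomorphically onto the sheaf of isomorphism classes of $\Delta_G$, which is
the rigidification of $\Delta_G$ by $G$.
\end{enumerate}
\end{thma}

For $G=1$ the stack is a point and everything holds with $v_n=0$. Our proof gives
slightly more than 1): for every $G$ as above one can take $\cX_n=[X_n/G]$ with
$X_n$ smooth.

The proof in \cite{TY} builds the stacks $\cX_n$ from successive gerbes and
torsors. It then needs a long $2$-categorical argument to descend a direct system
of stacks along a finite torsor. We avoid both constructions by finding the atlas
first. Let $m=\sharp C$ and let $T_H$ be the functor of $H$-torsors over the
affine line with a marked point above the origin. We show that
\begin{equation}\label{eq:intro}\tag{$*$}
\Delta_G\simeq[X/G],\qquad X=\bigl(\Homsh(\mu_m,G)\times T_H\bigr)^{\mu_m}.
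\end{equation}
Here $X$ is a sheaf of sets, so it only remains to write $T_H$ as a limit of
affine schemes compatibly with its symmetries.

This is achieved by a change of normal form. An Artin--Schreier polynomial is
usually reduced to one whose exponents are prime to $p$, which requires $p$-power
roots of its coefficients. We instead move all exponents up into an interval
$[p^n,p^{n+1})$. This requires only $p$-th powers, and it can be done for every
polynomial of degree less than $p^{n+1}$. A crude degree bound then shows that
the resulting affine spaces carry an action of $\Aut(H)$. The transition maps are
simply $w\mapsto w^p$.

Formula \eqref{eq:intro} also needs the local structure of tame torsors over
$B((t))$. In \cite{TY} this comes from Gabber's formula for the Picard group of
$B((t))$ \cite{BC} and a theorem of Swan \cite{Swan}. We prove it directly, by
splitting a series according to its exponents modulo a power of $p$. This
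argument is specific to characteristic $p$, as is Theorem \ref{A}; the companion
description of $\Delta_{\mu_m}$ in characteristic zero \cite[Theorem B]{TY} is
not treated here.

Several ideas are borrowed. Pointed torsors and the induction on central
extensions are Harbater's. Proposition \ref{prop:katz} is
\cite[Proposition 1.4.2]{Katz} (see also \cite{Ked}), and Proposition
\ref{prop:special} is a version in families of the Katz--Gabber theorem; we prove
both. The torsor $V$ of Theorem \ref{thm:coord} is the generic torsor of Witt
\cite{Witt} and Saltman \cite{Sal}. Torsors under $H\rtimes C$ are viewed as
$H$-torsors fixed by a twisted rotation in \cite[Section 4.4]{TY}, and pointed
covers for such groups are studied in \cite{Zhang}. To our knowledge, the new
points are the presentation \eqref{eq:intro} over arbitrary rings, the
equivariant coordinates of Theorem \ref{thm:coord}, and the proof of Proposition
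\ref{prop:kummer}. No result of \cite{TY} is used.

Section \ref{sec:not} fixes conventions, and Section \ref{sec:prel} recalls
standard facts on power series and torsors. Section \ref{sec:quot} contains one
lemma on quotient stacks. Theorem \ref{A} is proved in Section \ref{sec:main},
first for $p$-groups and then in general.

\section{Notation and terminology}\label{sec:not}

All rings are commutative $\Fp$-algebras, and $B((t))=B[[t]][t^{-1}]$. We write
$F$ for the $p$-th power map and $\wp=F-1$. If $E$ is a finite $\Fp$-vector
space and $R$ a ring, these operators act on $E\otimes R$ through $R$. The
Frobenius of $\A^v_k$ is the $k$-morphism raising each coordinate to the $p$-th
power.

Sheaves and stacks are taken on affine schemes with the \'etale topology. An
\emph{\'etale cover} of $B$ is a faithfully flat \'etale $B$-algebra, and
\emph{locally on $B$} means over such a cover. Direct limits are indexed by
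$\mathbb N$ and computed on each ring separately. A limit of sheaves is a sheaf,
since affine schemes are quasi-compact. Atlases $X_n\to\cX_n$ form a \emph{direct
system of atlases} if they come with transition maps identifying $X_n$ with
$\cX_n\times_{\cX_{n+1}}X_{n+1}$.

Groups act on torsors from the right, $\cB G$ is the classifying stack, and
$\gamma_*P$ is the torsor induced from $P$ by a homomorphism $\gamma$. We put
$\A^1_B=\Spec B[u]$ and embed $B[u]$ in $B((s))$ by $u=s^{-1}$. The restriction
to $u=0$ of a torsor $P$ over $\A^1_B$ is denoted by $P_0$. A torsor over an
affine space is \emph{pointed} if it is given a section above the origin.

\section{Preliminaries}\label{sec:prel}

\subsection{Power series}

\begin{lem}\label{lem:series}
Let $B$ be a ring.
\begin{enumerate}
\item Every idempotent of $B((s))$ belongs to $B$.
\item If $Z$ is an affine $B((s))$-scheme, then $B'\mapsto Z(B'((s)))$ is a sheaf
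on $B$-algebras.
\end{enumerate}
\end{lem}

\begin{proof}
An idempotent $f=\sum f_js^j$ satisfies $f^p=f$. Thus $f_j=0$ for $p\nmid j$ and
$f_{pj}=f_j^p$, whence $f_j=0$ for all $j\neq0$.

The functor $B'\mapsto B'((s))$ preserves finite products. For a faithfully flat
map $B'\to B''$, descent applied to each coefficient shows that $B'((s))$ is the
equalizer of $B''((s))\rightrightarrows(B''\otimes_{B'}B'')((s))$. The functor of
points of $Z$ preserves products and equalizers of rings.
\end{proof}

\subsection{Torsors}

Let $E$ be a finite $\Fp$-vector space and $R$ a ring. We recall Artin--Schreier
theory, which follows from the exact sequence
\[
0\longrightarrow E\longrightarrow E\otimes\Ga\xrightarrow{\ \wp\ }E\otimes\Ga
\longrightarrow0
\]
and the vanishing of higher quasi-coherent cohomology on $\Spec R$. We have
$\mathrm H^2(R,E)=0$. Every $E$-torsor over $R$ has an equation $\wp(y)=f$ with
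$f\in E\otimes R$. The isomorphisms from $\wp(y)=f$ to $\wp(y)=f'$ are the
translations by the elements $a\in E\otimes R$ with $\wp(a)=f'-f$.

Suppose that $E$ is a central subgroup of a finite group $H$, and put
$\ov H=H/E$. A \emph{lift} of an $\ov H$-torsor $\ov P$ is an $H$-torsor $P$ with
an isomorphism $P/E\simeq\ov P$.

\begin{lem}\label{lem:lifts}
Every $\ov H$-torsor $\ov P$ over $R$ has a lift. Given one lift $P$, the functor
$A\mapsto P+A:=(P\times A)/E$ is an equivalence from $E$-torsors to lifts of
$\ov P$. A quasi-inverse sends $P'$ to the sheaf $P'-P$ of isomorphisms of lifts
$P\to P'$.
\end{lem}

\begin{proof}
Lifts exist locally, any two are locally isomorphic, and the automorphisms of a
lift are the translations by $E$. So the lifts form a gerbe banded by $E$. Such
gerbes are classified by $\mathrm H^2(R,E)=0$ \cite[IV.3.4]{Gir}, so this one has
an object $P$. The stated functors are the usual equivalence between a gerbe with
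an object $P$ and the torsors under $\Autsh(P)=E$.
\end{proof}

For a finite \'etale group scheme $G$, let $T_G(B)$ be the set of isomorphism
classes of pointed $G$-torsors $(P,e)$ over $\A^1_B$. Two sections of a finite
\'etale $\A^1_B$-scheme which agree at $u=0$ are equal, since they agree on an
open and closed set and the fibers of $\A^1_B\to\Spec B$ are connected. Hence
there is at most one isomorphism between two pointed torsors. We call this
\emph{rigidity}. Together with descent for torsors, it shows that $T_G$ is a
sheaf.

If $H$ is normal in $G$, we let $G$ act on $T_H$ from the right by
$x\cdot g=\gamma_*x$, where $\gamma(h)=g^{-1}hg$. This action describes a change
of base point. Indeed, let $P^\circ$ be an $H$-subtorsor of a $G$-torsor $P$,
with base point $e$. Translation by $g$ is a $\gamma$-equivariant isomorphism
$P^\circ\to P^\circ g$, so
\begin{equation}\label{eq:basepoint}
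(P^\circ g,eg)=(P^\circ,e)\cdot g\quad\text{in }T_H(B).
\end{equation}

\section{Direct systems of quotient stacks}\label{sec:quot}

\begin{lem}\label{lem:quot}
Let $G$ be a finite \'etale group scheme over $k$, and let $\cK$ be a stack with a
morphism $\cK\to\cB G$, written $P\mapsto P_0$. Assume that the pairs $(P,e)$,
with $e$ a section of $P_0$, have no nontrivial automorphisms. Let $X$ be the
sheaf of their isomorphism classes, with the action $(P,e)g=(P,eg)$.

Assume that $X=\varinjlim X_n$ equivariantly, where the $X_n$ are affine
$G$-schemes of finite type over $k$ and the transition maps are finite and
universally injective. Then
\[
\cK\simeq[X/G]\simeq\varinjlim\,[X_n/G].
\]
The stacks $[X_n/G]$ are separated and Deligne--Mumford, their transition maps
are finite and universally injective, and the maps $X_n\to[X_n/G]$ form a direct
system of finite \'etale atlases of degree $\sharp G$.
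\end{lem}

\begin{proof}
An object of $[X/G](B)$ is a $G$-torsor $S$ over $B$ with an equivariant map
$S\to X$. Send $P$ to $P_0$ with the map $e\mapsto(P,e)$. This morphism of stacks
is locally essentially surjective by the definition of $X$. To see that it is
fully faithful we may assume that $P_0$ has a section $e$. An isomorphism between
the images of $P$ and $P'$ is then a section $e'$ of $P'_0$ with
$(P,e)\simeq(P',e')$, and this is the same as an isomorphism $P\to P'$. Hence
$\cK\simeq[X/G]$.

Since $S$ and $S\times G$ are affine, an equivariant map $S\to X$ comes from an
equivariant map to some $X_n$. Two maps which agree in $X$ agree at a finite
stage. This gives the second equivalence.

Finally, $X_n\to[X_n/G]$ is a $G$-torsor, and the diagonal of $[X_n/G]$ is finite
because $X_n\times G\to X_n\times X_n$ is. The base change of
$[X_n/G]\to[X_{n+1}/G]$ to the atlas $X_{n+1}$ is $X_n\to X_{n+1}$. The remaining
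assertions follow.
\end{proof}

\section{The stack of formal torsors}\label{sec:main}

\subsection{Elementary abelian groups}

Let $E$ be a finite $\Fp$-vector space and put $J(B)=uB[u]$. For
$f\in E\otimes J(B)$, let $[f]\in T_E(B)$ be the torsor $\wp(y)=f$ pointed by
$y=0$. If $f\in E\otimes B[u]$ and $e$ is any base point of $\wp(y)=f$, then
translation by $-e$ identifies this pointed torsor with $[f-f(0)]$. Translation
by $a$ fixes the base point $y=0$ exactly when $a(0)=0$. Therefore
\[
T_E(B)=E\otimes\bigl(J(B)/\wp J(B)\bigr).
\]

\begin{defn}
For $n\ge0$, let $N_n$ be the affine space over $\Fp$ given by
\[
N_n(B)=\bigoplus_{p^n\le j<p^{n+1}}Bu^j\ \subset\ J(B).
\]
The $p$-th power map of $B[u]$ restricts to a morphism $F\colon N_n\to N_{n+1}$.
\end{defn}

\begin{lem}\label{lem:window}
The map $f\mapsto[f]$ induces an isomorphism
$\varinjlim_n E\otimes N_n\to T_E$. If $f\in E\otimes J(B)$ has degree less than
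$p^{n+1}$, then $[f]$ comes from $E\otimes N_n(B)$.
\end{lem}

\begin{proof}
We may take $E=\Fp$. For $1\le j<p^{n+1}$ there is a unique $i\geq0$ with
$p^n\le p^ij<p^{n+1}$; put $\pi_n(bu^j)=(bu^j)^{p^i}$. This extends to an additive
map $\pi_n$ from the elements of $J(B)$ of degree less than $p^{n+1}$ to
$N_n(B)$. It is the identity on $N_n(B)$, and
\[
\pi_n(f)\equiv f\bmod\wp J(B),\qquad \pi_{n+1}(f)=\pi_n(f)^p .
\]
Moreover $\pi_n(f^p)=\pi_n(f)$ if $\deg f<p^n$. Thus the $\pi_n$ define a map
$J(B)/\wp J(B)\to\varinjlim N_n(B)$, inverse to the given one.
\end{proof}

\subsection{Tame cyclic groups}

\begin{prop}\label{prop:kummer}
Let $m$ be prime to $p$ and let $Q$ be a $\mu_m$-torsor over $B((t))$. Every
point $b_0\in\Spec B$ has an \'etale neighborhood $\Spec B'$ such that, over
$B'((t))$, the torsor $Q$ has an equation $z^m=t^d$ with $d\in\mathbb Z$.
\end{prop}

\begin{proof}
By Kummer theory, $Q$ is given by an invertible $B((t))$-module $L$ and an
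isomorphism $\iota\colon L^{\otimes m}\to B((t))$. For $x\in L$ write
$x^m=\iota(x^{\otimes m})$. If $x^m$ is a unit, then $x$ is a basis of $L$ and $Q$
has the equation $z^m=x^m$.

For $b\in\Spec B$ with residue field $\kappa$, let $\ord_b(x)$ be the order of
the image of $x^m$ in $\kappa((t))$. Up to an additive constant, this is $m$ times
the order of the coordinate of $x$ in a basis of the line $L\otimes\kappa((t))$.
So $\ord_b$ of a sum is the minimum of the values on its terms whenever the
finite ones among these values are distinct.

Choose $x\in L$ such that $d=\ord_{b_0}(x)$ is finite. Then choose a power $q$ of
$p$ with $q\equiv1\bmod m$, so large that $x^m\in t^{d-q+1}B[[t]]$. The pullback
of $(L,\iota)$ under the $q$-th power map of $B((t))$ is
$(L^{\otimes q},\iota^{\otimes q})$, which is isomorphic to $(L,\iota)$ because
$q\equiv1\bmod m$. The $q$-th power map factors through $B((t^q))$. Hence
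$(L,\iota)$ is the base change of a pair $(L',\iota')$ over $B((t^q))$, and we can
write
\[
x=x_0+\dots+x_{q-1},\qquad x_j\in t^jL',\qquad x_j^m\in t^{jm}B((t^q)).
\]
The integers $jm$ are distinct modulo $q$, so $\ord_b(x)=\min_j\ord_b(x_j)$ for
every $b$.

Let $y$ be the term $x_j$ with $\ord_{b_0}(y)=d$. Then
$y^m=\sum_i a_it^{d+iq}$, and $a_0$ does not vanish at $b_0$. For every $b$ we
have $\ord_b(y)\ge\ord_b(x)>d-q$. Thus the finitely many nonzero $a_i$ with $i<0$
are nilpotent. Let $B'$ be obtained from $B[a_0^{-1}]$ by adjoining an $m$-th root
of $a_0$. Over $B'((t))$ we have
\[
y^m=t^d\,a_0\,f\,(1+\epsilon),\qquad f\in1+tB'[[t]],\quad\epsilon\text{ nilpotent}.
\]
By Hensel's lemma $f$ and $1+\epsilon$ are $m$-th powers of units. Dividing $y$ by
a unit, we obtain $y^m=t^d$.
\end{proof}

\subsection{General $p$-groups}

Let $H$ be a finite $p$-group. In the two inductions below, $E$ is the group of
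central elements of $H$ of order dividing $p$, and $\ov H=H/E$. The subgroup $E$
is characteristic, and it is nontrivial if $H$ is.

\begin{prop}[Katz]\label{prop:katz}
For every ring $B$, restriction is an equivalence from $H$-torsors over $B[u]$ to
$H$-torsors over $B((s))$.
\end{prop}

\begin{proof}
Both summands of $B((s))=B[u]\oplus sB[[s]]$ are stable under $\wp$. On the
second one $\wp$ is bijective, with inverse $f\mapsto-\sum_{i\ge0}f^{p^i}$. By
Artin--Schreier theory the statement holds for $E$, and by induction it holds for
$\ov H$. By Lemma \ref{lem:lifts}, restriction is therefore an equivalence from
the lifts of any $\ov H$-torsor over $B[u]$ to the lifts of its restriction.

Every $H$-torsor over $B((s))$ is such a lift, so it extends to $B[u]$. Next let
$P,P'$ be $H$-torsors over $B[u]$ and $\alpha$ an isomorphism between their
restrictions. The isomorphism induced by $\alpha$ on the quotients by $E$ extends
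uniquely. This makes $P$ and $P'$ lifts of one torsor and $\alpha$ an isomorphism
of lifts, so $\alpha$ extends uniquely too.
\end{proof}

Let $V$ be a pointed $H$-torsor over $\A^r_{\Fp}$. An element $w\in J(B)^r$ is a
morphism $\A^1_B\to\A^r$ sending the zero section to the origin, so it defines
\[
\tau(w)=w^*V\in T_H(B).
\]
Since $V$ is \'etale, its relative Frobenius is an isomorphism of pointed torsors
from $V$ to its pullback under the Frobenius of $\A^r$. Hence
$\tau(Fw)=\tau(w)$.

\begin{thm}\label{thm:coord}
Let $\sharp H=p^r$. There are a pointed $H$-torsor $V$ over $\A^r_{\Fp}$ and
integers $c_1,\dots,c_r\ge0$ such that the affine spaces
\[
W_n=N_{n+c_1}\times\dots\times N_{n+c_r},
\]
with transition maps $F$, have the following properties.
\begin{enumerate}
\item The map $\tau\colon\varinjlim W_n\to T_H$ is an isomorphism.
\item For all $\gamma\in\Aut(H)$ and $n\geq0$ there is a morphism
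$\gamma_n\colon W_n\to W_n$ with $\tau\circ\gamma_n=\gamma_*\circ\tau$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $H=1$ is trivial. By induction the theorem holds for $\ov H$, with data
$\ov r,\ov V,c_1,\dots,c_{\ov r},\ov W_n$. Choose a lift $V'$ of $\ov V$. Its fiber
over the base point of $\ov V$ is an $E$-torsor over $\Fp$. After subtracting the
pullback of this torsor from $V'$, we can point $V'$ above the base point of
$\ov V$.

Choose a basis of $E$, so that $\A^r=\A^{\ov r}\times(E\otimes\Ga)$. Let $V$ be the
sum of the pullbacks of $V'$ and of the pointed $E$-torsor
$\wp\colon E\otimes\Ga\to E\otimes\Ga$. We take all the new integers $c_i$ equal to
one integer $c$, to be chosen below. Then
\begin{equation}\label{eq:tau}
W_n=\ov W_n\times(E\otimes N_{n+c}),\qquad\tau(w,f)=w^*V'+[f].
\end{equation}

\emph{Proof of 1), for any $c$.} Suppose that $(P,e),(P',e')\in T_H(B)$ have the
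same image in $T_{\ov H}(B)$. By rigidity they are lifts of the same
$\ov H$-torsor in a unique way compatible with base points. The $E$-torsor $P'-P$
is pointed by the isomorphism $P_0\to P_0'$ taking $e$ to $e'$. By Lemma
\ref{lem:lifts}, it is the unique $A\in T_E(B)$ with $(P',e')=(P,e)+A$. Thus
$T_E(B)$ acts simply transitively on each nonempty fiber of
$T_H(B)\to T_{\ov H}(B)$. By induction, $w\mapsto w^*V'$ defines a section of this
map. Now 1) follows from \eqref{eq:tau} and Lemma \ref{lem:window}.

\emph{Choice of $c$.} Let $\gamma\in\Aut(H)$ induce $\ov\gamma$ on $\ov H$. The
scheme
\[
Z=\Isosh(\pr_2^*\ov V,\ \pr_1^*\ov\gamma_*\ov V)\longrightarrow
\A^{\ov r}\times\A^{\ov r}
\]
is finite \'etale over $\A^{2\ov r}$, hence affine. Over $Z$, the torsors
$\pr_1^*\gamma_*V'$ and $\pr_2^*V'$ are lifts of the same $\ov H$-torsor. Their
difference has an equation $\wp(y)=\phi$ with $\phi\in E\otimes\cO(Z)$. Each
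coordinate of $\phi$ satisfies a monic equation whose coefficients are polynomials
on $\A^{2\ov r}$. Let $D\geq1$ bound the degrees of these polynomials, for all
$\gamma$ at once. Put $\ov c=\max(0,c_1,\dots,c_{\ov r})$ and choose $c$ with
$p^c>Dp^{\ov c}$. This choice does not depend on $n$.

\emph{Proof of 2).} Let $B=\cO(\ov W_n)$, let $w\in\ov W_n(B)$ be the universal
point, and put $w'=\ov\gamma_n(w)$. The pointed isomorphism
$w'^*\ov V\simeq\ov\gamma_*w^*\ov V$ is a morphism $z\colon\A^1_B\to Z$ over
$(w,w')$. Consequently
\[
\gamma_*w^*V'=w'^*V'+[h],\qquad h=z^*\phi-(z^*\phi)(0).
\]
The coordinates of $w$ and $w'$ have degree less than $p^{n+\ov c+1}$ in $u$. So
each coordinate of $z^*\phi$ is a root in $B[u]$ of a monic polynomial whose
coefficients have degree at most $Dp^{n+\ov c+1}$. As $B$ is a domain, the root
obeys the same bound: otherwise the leading term of the equation would have
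larger degree than all the other terms. Hence $\deg h<p^{n+c+1}$.

By Lemma \ref{lem:window} we have $[h]=[h']$ for some
$h'\in E\otimes N_{n+c}(B)$, that is, for a morphism
$h'\colon\ov W_n\to E\otimes N_{n+c}$. By \eqref{eq:tau}, the morphism
\[
\gamma_n(w,f)=\bigl(\ov\gamma_n(w),\ \gamma(f)+h'(w)\bigr)
\]
has the required property.
\end{proof}

The map $F\colon W_n\to W_{n+1}$ raises each coefficient to the $p$-th power and
moves it from $u^j$ to $u^{pj}$. Number the coordinates of $W_{n+1}$ so that those
coming from $W_n$ are first, in the same order. Then $F$ is the standard inclusion
$\A^{v_n}\to\A^{v_{n+1}}$ followed by the Frobenius, where
\begin{equation}\label{eq:vn}
v_n=(p-1)\,p^n\,(p^{c_1}+\dots+p^{c_r}).
\end{equation}
In particular it is finite and universally injective.

We let $\lambda\in\Gm$ act on $T_H$ by the pullback $\lambda^*$ along
$u\mapsto\lambda u$. This commutes with the automorphisms of $H$.

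\begin{cor}\label{cor:equiv}
Let $H$ be a finite \'etale group scheme over $k$ of $p$-power order. There is a
direct system of smooth affine $k$-schemes $W_n$ with actions of
$\Autsh(H)\times\Gm$, with finite, universally injective and equivariant
transition maps, and with an equivariant isomorphism $\varinjlim W_n\simeq T_H$.
If $H$ is constant, it is the base change to $k$ of the system of Theorem
\ref{thm:coord}.
\end{cor}

\begin{proof}
Suppose first that $H$ is constant, and work over $\Fp$. If $B$ is reduced, then
$F$ is injective on $J(B)$, so $W_n(B)\to T_H(B)$ is injective. Hence two morphisms
from a reduced affine scheme to $W_n$ are equal as soon as they agree in $T_H$. It
follows that the $\gamma_n$ define an action of $\Aut(H)$. For the same reason
they commute with $F$ and with the action $w(u)\mapsto w(\lambda u)$ of $\Gm$. The
latter action is clearly compatible with $F$ and $\tau$.

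In general, $H$ is a form of a constant group $H'$, and $I=\Isosh(H',H)$ is a
torsor under $\Gamma=\Aut(H')$. Let $W_n'$ be the system for $H'$ and put
$W_n=(I\times W_n')/\Gamma$. The group $\Autsh(H)$ acts through $I$, and $\Gm$ acts
through $W_n'$. The map $(\iota,w)\mapsto\iota_*\tau(w)$ is $\Gamma$-invariant, so it
descends to a map from $W_n$ to the sheaf $T_H$. All assertions can now be checked
over a finite separable extension of $k$ trivializing $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, 2) and 3)]
Let $G$ be a constant $p$-group. By Proposition \ref{prop:katz} with $s=t$, the
category $\Delta_G$ is equivalent to the stack $\cK$ of $G$-torsors over $\A^1_B$.
Apply Lemma \ref{lem:quot} to $P\mapsto P_0$. Here $X=T_G$, and by
\eqref{eq:basepoint} the group $G$ acts through its inner automorphisms. By
Corollary \ref{cor:equiv} we may take $X_n=W_n=\A^{v_n}$. The quotients
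$[\A^{v_n}/G]$ are smooth and integral, and \eqref{eq:vn} is strictly increasing if
$G\ne1$. This proves 2).

If $G$ is abelian, it acts trivially, so $\Delta_G\simeq X\times\cB G$ with
$X=\varinjlim\A^{v_n}$. Two objects of $X\times\cB G$ are locally isomorphic
exactly when they have the same image in $X$, and the automorphism sheaf of every
object is $G$. Thus $X$ is the sheaf of isomorphism classes. It is also the
rigidification, which is obtained by dividing the isomorphism sheaves by $G$ and
stackifying.
\end{proof}

\subsection{Semidirect products}

Let $G$ be as in Theorem \ref{A}. The Sylow $p$-subgroup of $G(\ov k)$ is normal,
hence unique and Galois stable. We denote by $H$ the corresponding subgroup scheme
of $G$, and put $C=G/H$, $m=\sharp C$ and $\mu=\mu_m$. Let $s^m=t$. The group
$\mu$ acts on $B[u]$ and $B((s))$ by $u\mapsto\zeta u$, and
$\Spec B((s))\to\Spec B((t))$ is a $\mu$-torsor.

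\begin{defn}
A $G$-torsor $P$ over $B[u]$ (resp.\ $B((s))$) is \emph{special} if $P/H$ becomes
trivial over $B'[u]$ (resp.\ $B'((s))$) for some \'etale cover $B'$ of $B$.
\end{defn}

\begin{prop}\label{prop:special}
Restriction is an equivalence from special $G$-torsors over $B[u]$ to special
$G$-torsors over $B((s))$.
\end{prop}

\begin{proof}
The functor is faithful because $B[u]\to B((s))$ is injective. Let $\alpha$ be an
isomorphism between the restrictions of $P$ and $P'$. By faithfulness and descent,
it suffices to extend $\alpha$ locally on $B$. So we may assume that $G$ is
constant and that $P/H$ and $P'/H$ are trivial. Then $P=\bigsqcup_{c\in C}P_c$ and
$P'=\bigsqcup_{c\in C}P'_c$ are disjoint unions of $H$-torsors. By Lemma
\ref{lem:series}, 1), after splitting $B$ into finitely many factors, $\alpha$
maps the restriction of $P_1$ to that of a single $P'_c$. By Proposition
\ref{prop:katz} this map extends to $P_1\to P'_c$, which induces the required
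extension $P\to P'$.

Now let $P$ be special over $B((s))$. For some \'etale cover $B'$ of $B$, the
group $G$ is constant over $B'$ and $P_{B'((s))}$ is induced from an $H$-torsor. By
Proposition \ref{prop:katz} it extends to a special torsor over $B'[u]$. By full
faithfulness the extension inherits a descent datum along $B[u]\to B'[u]$, so it
descends to a special torsor over $B[u]$. The restriction of this torsor is
isomorphic to $P$, by Lemma \ref{lem:series}, 2) applied to the scheme of
isomorphisms.
\end{proof}

Let $\cK(B)$ be the groupoid of $\mu$-equivariant special $G$-torsors over
$\A^1_B$. These groupoids form a stack, because torsors satisfy descent and being
special is local on $B$.

\begin{cor}\label{cor:K}
We have $\Delta_G\simeq\cK$.
\end{cor}

\begin{proof}
By descent, $\Delta_G(B)$ is the groupoid of $\mu$-equivariant $G$-torsors over
$B((s))$. All of them are special. Indeed, $C\simeq\mu_m$ over a finite separable
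extension of $k$, so Proposition \ref{prop:kummer} applies to the quotient by $H$;
and $z^m=t^d$ has the solution $z=s^d$.

Put $B_i=B\otimes_k\cO(\mu^i)$, so that $B((s))\otimes_k\cO(\mu^i)=B_i((s))$. An
equivariant structure is an isomorphism between two special torsors over
$B_1((s))$ which satisfies a cocycle condition over $B_2((s))$. The same holds with
$B_i[u]$ in place of $B_i((s))$. The result follows from Proposition
\ref{prop:special} for $B$, $B_1$ and $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, 1)]
We apply Lemma \ref{lem:quot} to the morphism $\cK\to\cB G$, $P\mapsto P_0$. Pairs
$(P,e)$ have no nontrivial automorphisms by rigidity, and we must compute the
sheaf $X$ of such pairs.

First ignore the action of $\mu$, and let $(P,e)$ be a pointed special $G$-torsor
over $\A^1_B$. The torsor $P/H$ has a unique section through the image of $e$: such
a section exists locally on $B$, and the local sections glue by rigidity. Its
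preimage in $P$ is a pointed $H$-torsor which induces $(P,e)$. Thus pointed special
$G$-torsors correspond to elements $x\in T_H(B)$. By \eqref{eq:basepoint},
replacing $e$ by $eg$ replaces $x$ by $x\cdot g$.

A $\mu$-equivariant structure on $P$ consists of isomorphisms
$\theta_\zeta\colon P\to\zeta^*P$, functorial in the point $\zeta$ of $\mu$ and
compatible with products. The origin is fixed by $\mu$, so
$\theta_\zeta(e)=e\rho(\zeta)$ for a homomorphism $\rho\colon\mu_B\to G_B$. Then
$\theta_\zeta$ is a pointed isomorphism $(P,e)\to\zeta^*(P,e\rho(\zeta))$, whence
\begin{equation}\label{eq:fixed}
x=\zeta^*\bigl(x\cdot\rho(\zeta)\bigr)\quad\text{for all }\zeta.
\end{equation}
Conversely, let $\rho$ be a homomorphism satisfying \eqref{eq:fixed}. By rigidity
there are unique $\theta_\zeta$ with $\theta_\zeta(e)=e\rho(\zeta)$, and they are
functorial and compatible with products. Replacing $e$ by $eg$ replaces $\rho$ by
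$g^{-1}\rho g$.

Let $M=\Homsh(\mu,G)$, a finite \'etale $k$-scheme. The formulas
\[
\zeta(\rho,x)=\bigl(\rho,\ \zeta^*(x\cdot\rho(\zeta))\bigr),\qquad
(\rho,x)g=(g^{-1}\rho g,\ x\cdot g)
\]
define commuting actions of $\mu$ and $G$ on $M\times T_H$. We have shown that
$X=(M\times T_H)^\mu$ as a sheaf with $G$-action. By Corollary \ref{cor:equiv}, the
same formulas define commuting actions on $M\times W_n$. Put
\[
X_n=(M\times W_n)^\mu .
\]
This is a $G$-stable closed subscheme of $M\times W_n$. So it is affine of finite
type, and the maps $X_n\to X_{n+1}$ are finite and universally injective.

A $B$-point is fixed by $\mu$ if and only if it is fixed by the universal point of
$\mu$. This is a single equality over $B\otimes_k\cO(\mu)$, and it holds in the
limit if and only if it holds at some finite stage. Hence $X=\varinjlim X_n$. Lemma
\ref{lem:quot} and Corollary \ref{cor:K} now give
$\Delta_G\simeq\varinjlim\,[X_n/G]$ with all the stated properties.
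\end{proof}

The fixed scheme of a finite group of order prime to $p$ acting on a smooth
$k$-scheme is smooth \cite[Proposition 3.4]{Edi}. Applying this over $\ov k$ to
$\mu$ acting on $M\times W_n$, we see that the schemes $X_n$ and the stacks
$[X_n/G]$ are smooth, as announced in the introduction.

\end{document}
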